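\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\vP}{{\bf P}}
\newcommand{\vp}{{\bf p}}
\newcommand{\vrh}{\boldsymbol{\rho}}
\newcommand{\val}{\boldsymbol{\alpha}}
\newcommand{\mb}{{\overline m}}
\newcommand{\jb}{{\bar\jmath}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cM}{{\cal M}}
\newcommand{\tH}{\widetilde H}
\newcommand{\tY}{\widetilde Y}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\centerline{\Large\bf Exact Ultraviolet Asymptotics of the}
\centerline{\Large\bf Boundary Toda Thermodynamic Bethe Ansatz}
\vskip .8cm
\centerline{Claude. Autonomous unpublished manuscript}
\vskip .5cm
\centerline{\small PACS: 11.25.Hf, 11.55.Ds}
\vskip 1cm
\centerline{\bf Abstract}
We determine analytically the behaviour at small width $R$ of the boundary
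thermodynamic Bethe ansatz for the $A_{n-1}$ affine Toda theories. The result
covers every rank, every real coupling $b$ and every combination of the
Neumann and $(+)$ boundary conditions. The quantization condition built from
the boundary reflection amplitudes, so far tested numerically at low rank, is
proved to all orders in $1/\log R$. The remainder in the effective central
charge is $O(R^\beta)$ for any $\beta<n\min(1+b^2,1+b^{-2})$. The reflection
amplitudes, the constant in the mass--coupling relation, and the bulk and
boundary vacuum energies all follow from the scattering data. The proof joins
two exact solutions of the functional relations and controls the error by a
maximum principle. It applies to periodic boundary conditions as well.

\newpage
\section{Introduction}

An integrable quantum field theory in two dimensions usually comes with two
descriptions: a perturbed conformal field theory at short distances and a
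factorized $S$-matrix at long distances. The ground state energy in a volume
of size $R$ can be computed in both. When the interaction is a sum of real
exponentials, the zero mode of the field moves at small $R$ in a box of size
$\log(1/R)$. Its momentum $\vP$ is then expected to obey a quantization
condition written in terms of the conformal reflection amplitudes. This
predicts all the logarithmic terms of the effective central charge
$c_{\rm eff}(R)$, for the sinh-Gordon model \cite{ZZ} and for the affine Toda
field theories (ATFTs) \cite{AFKRY}.

On the scattering side $c_{\rm eff}(R)$ is given by the thermodynamic Bethe
ansatz (TBA) \cite{TBA,LMSS}. Ahn, Kim and Rim \cite{AKR} compared the two
descriptions for ATFTs on a strip, with the $(+)$ or the Neumann $(f)$
boundary condition (BC) on each edge. They solved the TBA equations
numerically for $A_2$, $A_3$ and $A_4$, fitted three Taylor coefficients of
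the reflection phase, and found agreement with the amplitudes of
\cite{FZZ,Fateev}. Their data also supported the boundary vacuum energy
conjectured in \cite{Fateev,FO}. Bajnok, Rim and Zamolodchikov \cite{BRZ} made
the numerical comparison for the sinh-Gordon model with general integrable
BCs. They stressed that the usual way of reading vacuum energies from the TBA
is not justified in these models, where the logarithms dominate every power of
$R$. As far as we know, analytic work on the massive equations has given the
leading logarithms and the functional relations \cite{FKS,ZamShG}, but not the
quantization condition.

More is known about the massless equations, in which $\vP$ is a free
parameter. Al.~Zamolodchikov related the Liouville TBA to a generalized
Mathieu equation \cite{ZamGME,FG}, in the spirit of \cite{DT}. Equations of
higher order were studied in \cite{FPP} and by Peng and Shu \cite{PS}, who
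obtained from them massless TBA equations of type $A$ with their asymptotic
conditions and central charge. For the Lee--Yang model, whose expansion
contains no logarithms, Bajnok \cite{Bajnok} has recently used such massless
solutions to extract the mass--coupling relation from the massive TBA.

In this paper we derive the quantization condition from the massive boundary
TBA. For all $A_{n-1}$ ATFTs, all $b>0$ and the four combinations of the two
BCs we prove that
\beq
c_{\rm eff}(R)=n-1-48\vP^2+\frac{24R}{\pi}\,(f_1+f_2+{\cal E}R)+O(R^\beta)
\label{intro}
\eeq
for every $\beta<n\min(1+b^2,1+b^{-2})$. Here $\vP$ is exactly the momentum
proposed in \cite{AKR}, and $f_1,f_2,{\cal E}$ are the expected boundary and
bulk energies. Since $\beta$ can be taken larger than $2$, the remainder is
smaller than every term displayed. No conformal data enter the derivation.

Two steps are new. One is an exact solution near zero rapidity, where the
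boundary $S$-matrices act. It is built from the kernel function of the
hyperbolic Ruijsenaars system and rests on an integral identity of Belousov,
Derkachov, Kharchev and Khoroshkin \cite{BDKK1}. The other is a maximum
principle, which turns the matching of local solutions into an estimate for
the true solution.

Sect.~2 introduces the TBA equations and proves this estimate. In sect.~3 we
construct the local solutions and find their reflection phases. They are
joined in sect.~4, which ends with the precise form of (\ref{intro}). Sect.~5
identifies the outcome with the conformal prediction, and sect.~6 lists what
remains open.

\section{Affine Toda Theories on a Strip}

\subsection{Scattering data and fugacities}

Let $n\ge2$ and $r=n-1$. Vectors of the Cartan subalgebra are $n$-tuples with
zero sum. The positive roots pick out the differences $p_{kl}=p_k-p_l$, $k<l$,
and the Weyl vector is $\rho_k=\frac{n+1}2-k$. We use the notation
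\begin{gather*}
B=\frac{b^2}{1+b^2},\qquad B'=1-B,\qquad a=B'-B,\qquad
Q=b+\frac1b=\frac1{\sqrt{BB'}},\qquad \nu=\frac\pi n,\\
\xi_j=\sin\nu j,\qquad \Delta(k)=4\sinh Bk\,\sinh B'k,\qquad
\Sigma=4\sin\nu B\,\sin\nu B'.
\end{gather*}
The masses are $m_j=2\mb\xi_j$, $j=1,\ldots,r$, and the rapidity is written as
$\theta=\nu x$. Constants in estimates may depend on $n$ and $b$, but not on
$R$.

The boundary $S$-matrix of the $(+)$ BC is \cite{CDRS}
\[
R^{(+)}_j=\prod_{k=1}^j[k-1][k-n][B-k][B'-k-n],\qquad
[s]=\frac{\sinh\frac12(\theta+i\nu s)}{\sinh\frac12(\theta-i\nu s)},
\]
and $R^{(f)}_j$ is obtained by $B\leftrightarrow B'$ \cite{DG}. The fugacity
$\lambda_j$ is the product of $R_j(i\pi/2+\theta)$ for one edge and
$R_j(i\pi/2-\theta)$ for the other. The bulk data are symmetric in $B$ and
$B'$, so it suffices to treat $(++)$ and $(+f)$.

The blocks obey $[s][-s]=1$, $[s+2n]=[s]$ and
$[s](i\pi-\theta)=-[n-s](\theta)$. The factors with labels $k$ and $n+1-k$
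cancel, so $R_j$ depends only on $\jb=\min(j,n-j)$. Put
\[
\{s\}=[s](i\pi/2+\theta)\,[s](i\pi/2-\theta)
=\frac{\cosh\theta+\sin\nu s}{\cosh\theta-\sin\nu s}.
\]
For $(+f)$ the blocks containing the coupling cancel and the others telescope.
One finds
\[
\lambda^{(+f)}_j=\frac1{\{\jb\}},\qquad
\lambda^{(++)}_j=\frac1{\{\jb\}}\prod_{k=1}^{\jb}\frac{\{k-1+B\}}{\{k-B\}} .
\]
These functions are even, continuous, bounded and non-negative. For
$0\le s\le n/2$ we have
$\log\{s\}=\int_0^\infty\frac{dt}t\frac{2\sinh st}{\cosh(nt/2)}\cos xt$, and
summation over $k$ gives
\beq
\log\lambda_j=-\int_0^\infty\frac{dt}t\,
\frac{2\sinh\jb t}{\cosh(nt/2)}\,F(t)\cos xt,
\label{fug}
\eeq
where
\beq
F^{(+f)}(t)=1,\qquad
F^{(++)}(t)=1+\frac{\sinh(at/2)}{\sinh(t/2)}
=\frac{2\cosh(Bt/2)\sinh(B't/2)}{\sinh(t/2)}.
\label{F}
\eeq

\subsection{Boundary TBA and its stability}

With the bulk $S$-matrix of \cite{AFZ}, the equations are \cite{LMSS,AKR}
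\begin{gather}
\epsilon_j=2m_jR\cosh\nu x-\sum_l\varphi_{jl}*L_l,\qquad
L_j=\log\left(1+\lambda_je^{-\epsilon_j}\right),\label{tba}\\
\int\varphi_{jl}(x)e^{ikx}dx=\delta_{jl}-\Delta(k)\,(2\cosh k-{\bf I})^{-1}_{jl},
\nonumber\\
c_{\rm eff}(R)=\frac{6\nu R}{\pi^2}\sum_jm_j\int\cosh(\nu x)\,L_j(x)\,dx.
\label{ceff}
\end{gather}
Here ${\bf I}$ is the incidence matrix of $A_r$. By a solution we mean a real
one with bounded $L_j$.

We first rewrite (\ref{tba}) on the strip $|y|\le1$ of the variable $z=x+iy$.
For functions $H_j(x,y)$ that are even in $y$, with $H_0=H_n=0$, define
\begin{align*}
\cA_jH&=2H_j(x,1)-H_{j-1}(x,0)-H_{j+1}(x,0),\\
\cB_jH&=2H_j(x,a)-H_{j-1}(x,0)-H_{j+1}(x,0).
\end{align*}
Given bounded continuous $L$, there is exactly one bounded harmonic $H$ with
$\cA H=L$. It is obtained from $L$ by the Fourier multiplier
$\cosh(ky)(2\cosh k-{\bf I})^{-1}$. Since $2\cosh k-2\cosh ak=\Delta(k)$, it
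satisfies $\cB H=\varphi*L$. Thus (\ref{tba}) is equivalent to finding a
bounded harmonic $H$ with
\beq
\cA_jH=\log\left(1+\lambda^R_je^{\cB_jH}\right),\qquad
\lambda_j^R=\lambda_je^{-2m_jR\cosh\nu x}.
\label{harm}
\eeq

Suppose now that $\tH$ is bounded and continuous on the closed strip, smooth
inside it and even in $y$. Put $\tY_j=\lambda_j^Re^{\cB_j\tH}$ and assume that
\beq
|\nabla^2\tH_j|\le\frac{\eta}{1-y^2},\qquad
|\cA_j\tH-\log(1+\tY_j)|\le\eta,\qquad 1+\tY_j\le M.
\label{approx}
\eeq
We claim that {\it if $M\eta$ is below a constant depending only on $n$, then
(\ref{harm}) has exactly one bounded harmonic solution, and}
\beq
\sup|H_j-\tH_j|\le C(n)\,M\eta .
\label{stab}
\eeq

The Dirichlet potential of $1/(1-y^2)$ in the strip is at most $\log2$.
Subtracting the potential of $\nabla^2\tH$, we may therefore assume that $\tH$
is harmonic, at the cost of constant factors in $\eta$ and $M$. Let
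${\cal T}_jH$ be the bounded harmonic function whose values on both edges are
\[
\tfrac12\log\left(e^{H_{j-1}(x,0)+H_{j+1}(x,0)}+\lambda_j^Re^{2H_j(x,a)}\right).
\]
Then (\ref{harm}) reads ${\cal T}H=H$, and ${\cal T}$ preserves pointwise
inequalities. Because $\xi_{j-1}+\xi_{j+1}=2\xi_j\cos\nu$, on the edges we
have
\[
2{\cal T}_j(\tH+t\xi)-2(\tH_j+t\xi_j)
=\log\left(\tY_j+e^{-2(1-\cos\nu)\xi_jt}\right)-\cA_j\tH .
\]
By (\ref{approx}) there is $t_0=C(n)M\eta$ such that the right-hand side is at
most $-\eta$ for $t\ge t_0$ and at least $\eta$ for $t\le-t_0$. The iterates
of $\tH-t_0\xi$ thus increase and stay below $\tH+t_0\xi$. They converge
locally uniformly inside the strip, and hence on the edges, to a solution.

Any bounded solution obeys $H\le\tH+t\xi$ for large $t$. If $t>t_0$, applying
${\cal T}$ gives $H\le\tH+t\xi-\eta/2$, so $t$ can be lowered. Hence
$H\le\tH+t_0\xi$, and the lower bound is obtained in the same way. This proves
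(\ref{stab}). Uniqueness follows on taking a solution for $\tH$ and letting
$\eta\to0$. (Existence and uniqueness for related TBA systems were studied by
other methods in \cite{FKS,HR}.)

\section{Reflections of Waves in Rapidity Space}

The harmonic function $\xi_j\cosh\nu x\cos\nu y$ is annihilated by $\cA$, and
$\cB$ sends it to $\Sigma\xi_j\cosh\nu x$. The substitution
\beq
H_j=U_j+\frac{4\mb R}{\Sigma}\,\xi_j\cosh\nu x\cos\nu y
\label{HU}
\eeq
therefore removes the mass term from (\ref{harm}). If $U_j=\log|X_j|$, with
$X_j$ analytic, free of zeros and positive on the real axis, the equation
becomes
\beq
|X_j(x+i)|^2=X_{j-1}(x)X_{j+1}(x)+\lambda_j(x)\,|X_j(x+ia)|^2,\qquad X_0=X_n=1.
\label{bil}
\eeq
Note that a solution of (\ref{bil}) which is positive on the real axis cannot
vanish on the edges $y=\pm1$.

At small $R$ the fugacity acts near $x=0$ and the mass term near
$\nu|x|=\log(1/R)$. We construct an exact solution for each of these regions
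and for the interval between them. All three depend on a small real momentum
$\vp=2\pi Q\vP$ with
\beq
p_{n+1-k}=-p_k .
\label{sym}
\eeq
We fix a number $\kappa$ with
\[
\pi<\kappa<\kappa_*=\frac{\pi}{\max(B,B')} .
\]
The asymptotic formulas for these solutions are uniform in $|y|\le1$ and in
small $\vp$.

\subsection{Plane waves}

For $\lambda_j=1$ we have the Hirota equation
\beq
X_j(z+i)X_j(z-i)-X_j(z+ia)X_j(z-ia)=X_{j-1}(z)X_{j+1}(z).
\label{hir}
\eeq
Let $\cM_j=\{-\frac{j-1}2,-\frac{j-3}2,\ldots,\frac{j-1}2\}$. As is well known
\cite{KLWZ}, the Desnanot--Jacobi identity makes the determinants
\[
{\sf D}_jf(z)=\det\left[f(z+2iBm+2iB'm')\right]_{m,m'\in\cM_j}
\]
a solution of (\ref{hir}) for any function $f$.

Consider an amplitude of the form
\beq
c(p)=\frac{e^{i\vartheta(p)}}{i\sqrt{\Delta(p)}},
\label{amp}
\eeq
where $\sqrt{\Delta(p)}\simeq2p/Q$ is the odd branch, and $\vartheta$ is real,
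odd and analytic near $0$. Then $c(p)c(-p)\Delta(p)=1$. Define
\beq
W_j[c](z)=\sum_{{\cal J}\subset\{1,\ldots,n\},\ |{\cal J}|=j}\ 
\prod_{k\in{\cal J}}e^{ip_kz}\prod_{k\in{\cal J},\,l\notin{\cal J}}c(p_{kl}).
\label{W}
\eeq
The Cauchy--Binet formula gives $W_j={\sf D}_jW_1$, so these functions solve
(\ref{hir}) with $W_0=W_n=1$. By (\ref{sym}) they are real on the real axis
and $W_{n-j}=W_j$.

We need two bounds. Up to a constant, $W_1$ is the divided difference of
$e^{ikz}\prod_l(k-p_l)c(k-p_l)$ at the real points $k=p_1,\ldots,p_n$. Hence
$W_1=O(x^r)$ for $x\ge1$ and bounded $y$.

For the second bound put $N_j=j(n-j)$ and regard $x^{-N_j}W_j$ as a function
of $x\vp$ and $1/x$. It is symmetric in the components of $x\vp$ and has at
most simple poles where two of them meet. It is therefore holomorphic,
including at $1/x=0$. At $1/x=0$ and $x\vp=\tau\vrh$ it equals
$(i\tau)^{-N_j}e^{-iN_j\tau/2}$ times a polynomial in $e^{i\tau}$ of degree
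$N_j$ with positive leading coefficient. Regularity at $\tau=0$ forces it to
be a positive multiple of $(\tau^{-1}\sin\frac\tau2)^{N_j}$. Consequently
there are constants $C,x_1,\delta>0$ such that
\beq
C^{-1}x^{N_j}\le|W_j[c](z)|\le Cx^{N_j},\qquad W_j[c](x)>0,
\label{Wbound}
\eeq
whenever $x\ge x_1$ and $x\vp$ lies within $\delta$ of the segment
$\{\tau\vrh:0\le\tau\le3\pi/2\}$.

\subsection{Reflection from the mass term}

The solution that carries the mass term is a spectral determinant of the kind
found in \cite{ZamGME,FPP,PS}. We go through its construction because we need
error bounds and the absence of zeros.

Let $E_{kl}$ be the matrix units, and regard $\rho$ and $\ell=iBB'\vp/\pi$ as
diagonal matrices. Put $J=\ell+\sum_kE_{k,k+1}$. For $1\le j\le n$ and
$|\im u|,|\im v|\le1$, consider columns $\psi$ and rows $\chi$ on the real $t$
axis with
\begin{gather}
\psi'=(J+\zeta E_{n1})\psi,\qquad \chi'=-\chi(J+\zeta E_{n1}),\qquad
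\zeta=\zeta_++\zeta_-,\label{ode}\\
\zeta_\pm=(-1)^{j-1}q_\pm^n,\qquad q_+=Be^{\nu u+Bt/n},\qquad
q_-=B'e^{\nu v-B't/n}.\nonumber
\end{gather}
For any non-vanishing $q(t)$ the vector $\phi=q^\rho\psi$ obeys
\beq
\phi'=\left[q\Pi+D+\left(\zeta+(-1)^{j}q^n\right)q^{1-n}E_{n1}\right]\phi,
\qquad D=\ell+\frac{q'}q\rho,
\label{gauge}
\eeq
where $\Pi=\sum_kE_{k,k+1}+(-1)^{j-1}E_{n1}$. The unitary matrix $\Pi$ has
eigenvalues $e^{2i\nu m}$, $m\in{\mathbb Z}+\frac{j-1}2$, and eigenvectors
$e_m=n^{-1/2}(e^{-2i\nu m\rho_k})_k$. In this basis the diagonal elements of
$D$ vanish, because $D$ is traceless. For $q=q_\pm$ a transformation
$1+O(1/q)$ thus removes $D$, and what remains besides $q\Pi$ is integrable at
$t\to\pm\infty$. Levinson's theorem \cite{CL} gives solutions with
\beq
\begin{aligned}
\psi_m&=q_-^{-\rho}\,(e_m+o(1))\exp\left(-ne^{2i\nu m}q_-/B'\right),&t&\to-\infty,\\
\chi_m&=(e_m^\dagger+o(1))\,q_+^{\rho}\exp\left(-ne^{2i\nu m}q_+/B\right),&t&\to+\infty.
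\end{aligned}
\label{jost}
\eeq
The labels $m\in\cM_j$ give the $j$ largest real parts of $e^{2i\nu m}q_\pm$,
with ties only at $|\im u|=1$ or $|\im v|=1$. The exterior products of the
$\psi_m$, and of the $\chi_m$, over $\cM_j$ therefore satisfy Volterra
equations with integrable kernels. They are fixed uniquely by (\ref{jost}),
analytic in $u,v$ in the interior, and continuous in $u,v,\vp$ up to the
boundary. The same holds for their pairing
\[
V_j=\det\left[\chi_m\psi_{m'}\right]_{m,m'\in\cM_j}.
\]

Translation in $t$ shows that $V_j$ depends only on $z=B'u+Bv$. The system
(\ref{ode}) is traceless and the $e_m$ are orthonormal, so $V_n=1$. In
(\ref{jost}) a shift of $u$ or $v$ by $\pm i$ is the same as a shift of $m$ by
$\pm\frac12$. The Desnanot--Jacobi identity for the matrix defining $V_{j+1}$
at real $u,v$ is thus Eq.~(\ref{hir}) for $V_j$. A permutation of the $\ell_k$
is effected by a constant lower unitriangular matrix, which changes neither
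$E_{n1}$ nor (\ref{jost}). By (\ref{sym}) complex conjugation permutes the
$\ell_k$, so $V_j$ is real on the real axis. From now on $u=v=z$.

For $x\to+\infty$ we use (\ref{gauge}) with $q=e^{\nu z}w^{1/n}$, where
$w=B^ne^{Bt}+B'^ne^{-B't}$. The last term of (\ref{gauge}) is then absent. Two
steps of diagonalization leave a remainder $O(e^{-2\nu x}w^{-2/n})$, which is
integrable on the whole axis. Hence $\log V_j$ is, up to $O(e^{-2\nu x})$, the
integral of the sum over $m\in\cM_j$ of the corrected eigenvalues
\[
qe^{2i\nu m}+\frac1q\sum_{m'\ne m}
\frac{D_{mm'}D_{m'm}}{e^{2i\nu m}-e^{2i\nu m'}},
\]
with the growing terms subtracted as prescribed by (\ref{jost}). The integrals
are values of
\[
I(s)=\int w^{-s}dt=\left(B^{B'}B'^B\right)^{-ns}
\frac{\Gamma(Bs)\Gamma(B's)}{\Gamma(s)},
\]
and the subtraction amounts to continuation in $s$. The first term gives
$(\xi_j/\xi_1)I(-1/n)e^{\nu z}$.

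For $j=1$ the second term equals ${\rm tr}\,D^2/(2nq)$, as one sees by pairing
$m'$ with $-m'$. The function $\tau=w'/w$ obeys $\tau'=(B-\tau)(B'+\tau)$.
Integration by parts gives $\int w^{-s}\tau\,dt=0$ and
$\int w^{-s}\tau^2dt=BB'I(s)/(1+s)$. With $\vrh^2=n(n^2-1)/12$ and
$\ell=2i\vP/Q$, the coefficient of $e^{-\nu z}$ in $\log V_1$ is
$BB'I(1/n)(r-48\vP^2)/(24n)$. By (\ref{hir}), $\cA_j\log|V|$ decays faster
than any exponential, so for general $j$ this coefficient is proportional to
$\xi_j$. Using the reflection formula for $\Gamma$ we obtain
\beq
\log V_j=\xi_j\left(-\alpha_0e^{\nu z}+\alpha_1e^{-\nu z}\right)+O(e^{-2\nu x}),
\label{Vlarge}
\eeq
\beq
\alpha_0=\frac{4\pi n}{BB'\,\Sigma\,I(1/n)},\qquad
\alpha_0\alpha_1=\frac{\pi\,(r-48\vP^2)}{6\,\Sigma\sin\nu}.
\label{alphas}
\eeq

For $x\to-\infty$ put $t_+=-\pi x/B$ and $t_-=\pi x/B'$. On $[t_-,t_+]$ we
have $|\zeta_\pm|\le1$ and $\zeta_+\zeta_-=O(e^{\kappa_*x})$. Also
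$\zeta_\mp(t_\pm)=O(e^{\kappa_*x})$. If only $\zeta_\pm$ is kept, (\ref{ode})
has a fundamental matrix $\Phi_\pm e^{Jt}$, where $\Phi_\pm=1+O(\zeta_\pm)$ is
an entire series in $\zeta_\pm$ with determinant one. There are no resonances,
since $\ell$ is imaginary. The product $\Phi_+\Phi_-e^{Jt}$ solves the full
system with the extra term
\[
\zeta_-\,[\Phi_+,E_{n1}]\,\Phi_+^{-1}=O(e^{\kappa_*x})
\]
in its coefficient matrix. Since $\|e^{Jt}\|=O(1+|t|^r)$, Gronwall's
inequality shows that the transfer matrix from $t_-$ to $t_+$ is
\[
\Phi_+(t_+)\,e^{J(t_+-t_-)}\,\Phi_-(t_-)^{-1}+O(e^{\kappa x}).
\]
To the same accuracy, the Volterra equations allow us to drop $\zeta_-$ in the
exterior product of the $\chi_m(t_+)$, and $\zeta_+$ in that of the
$\psi_m(t_-)$.

The truncated equations are solved by the Meijer function
${\cal G}(\varsigma|{\bf d})=G^{n,0}_{0,n}(\varsigma|{\bf d})$. For
$\sum d_k=0$ it behaves as
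$(2\pi)^{r/2}n^{-1/2}\varsigma^{-r/2n}\exp(-n\varsigma^{1/n})$ at infinity in
the sector $|\arg\varsigma|\le n\pi$, and its leading terms at zero are
$\sum_k\varsigma^{d_k}\prod_{l\ne k}\Gamma(d_l-d_k)$ \cite{Luke}. The first
component of $\psi_m$ and the last component of $\chi_m$ may thus be taken as
\[
(2\pi B')^{-r/2}\,{\cal G}\left(e^{\pi(z+2im)-B't}\,\big|-\ell/B'\right),\qquad
(2\pi B)^{-r/2}\,{\cal G}\left(e^{\pi(z+2im)+Bt}\,\big|-\ell/B\right).
\]
The factors $\Phi_\pm$ in the transfer matrix reduce these functions to their
leading terms at zero. The left and right eigenvectors of $J$ with eigenvalue
$\ell_k$, normalized by their last and first components respectively, have
product $\prod_{l\ne k}(\ell_k-\ell_l)$. Collecting the factors we get
\beq
V_j(z)=W_j[c_V](-z)+O(e^{\kappa x}),\qquad
c_V(p)=\frac{Q}{2ip}\,\Gamma\Big(1+\frac{iBp}\pi\Big)\Gamma\Big(1+\frac{iB'p}\pi\Big).
\label{Vsmall}
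\eeq
Coinciding momenta are covered by continuity. The amplitude $c_V$ is of the
form (\ref{amp}), with
\beq
\vartheta_V(2\pi QP)=\arg\left[\Gamma(1+2ibP)\,\Gamma(1+2iP/b)\right].
\label{thV}
\eeq

Finally we show that at $\vp=0$ the $V_j$ have no zeros in the closed strip.
We use a theorem of Krein \cite{Krein}: for continuous $w>0$, the problem
\[
(-1)^jf^{(n)}=E\,wf,\qquad f^{(k)}(-t)=0\ \ (k<n-j),\qquad f^{(k)}(t)=0\ \ (k<j)
\]
has only real positive eigenvalues $E$. In our case $E=-e^{\pi z}$, which is
not positive for $|y|<1$. In the transfer matrix of (\ref{gauge}) from $-t$ to
$t$, the minor formed by the first $j$ rows and the last $j$ columns is
therefore non-zero.

Take again $q=e^{\nu z}w^{1/n}$, and divide the $j$-th exterior power of this
matrix by $\exp\big(\frac{\xi_j}{\xi_1}\int_{-t}^tq\big)$. By Gronwall's
inequality, applied after removing $D$ at large $|t|$, the result is locally
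bounded in $z$, uniformly in $t$. For $|y|<1$ the set $\cM_j$ is strictly
dominant. The limit $t\to\infty$ is thus $V_j\exp(\alpha_0\xi_je^{\nu z})$
times the orthogonal projector on $\bigwedge_{m\in\cM_j}e_m$. The relevant
entry of this projector is a product of two non-zero Vandermonde determinants.
By Hurwitz's theorem $V_j$ has no zeros in $|y|<1$. It is then positive on the
real axis by (\ref{Vlarge}), and (\ref{bil}) excludes zeros on the edges.

\subsection{Reflection from the fugacity}

We now solve (\ref{bil}) with the fugacities (\ref{fug}). The double sine
function with periods $\omega_1,\omega_2$ and $\Omega=\omega_1+\omega_2$ is
defined for $0<\re z<\Omega$ by
\beq
\log S_2(z)=\int_0^\infty\frac{dt}t\left[
\frac{\sinh(z-\Omega/2)t}{2\sinh(\omega_1t/2)\sinh(\omega_2t/2)}
-\frac{2z-\Omega}{\omega_1\omega_2t}\right].
\label{S2}
\eeq
It obeys $S_2(z)S_2(\Omega-z)=1$ and
$S_2(z)=2\sin(\pi z/\omega_1)S_2(z+\omega_2)$, as well as the relation with
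the periods exchanged. We choose
\beq
(+f):\ (\omega_1,\omega_2)=\Big(\frac\pi B,\frac\pi{B'}\Big),\qquad
(++):\ (\omega_1,\omega_2)=\Big(\frac{2\pi}B,\frac\pi{B'}\Big),
\label{periods}
\eeq
and in both cases
\[
g=\frac{\omega_1\omega_2}{2\pi},\qquad
\sigma=\frac{\Omega-g}2=\frac{\pi F(0)}{4BB'},\qquad
K(k)=\frac1{S_2(\sigma+ik)S_2(\sigma-ik)} .
\]
The function $K$ is the Ruijsenaars kernel function with coupling $g$. The
reason for this choice is that the Ruijsenaars measure becomes $\Delta$:
\beq
S_2(ik)S_2(-ik)\,S_2(2\sigma+ik)S_2(2\sigma-ik)=\Delta(k).
\label{measure}
\eeq
Indeed, the first two factors give
$4\sinh(\pi k/\omega_1)\sinh(\pi k/\omega_2)$. The last two give $1$ for
$(+f)$, where $g=2\sigma$. They give $2\cosh(Bk/2)$ for $(++)$, where
$g=2\sigma+\omega_2$ and $2\sigma=\omega_1/2$.

The poles of $K$ lie at $\pm i(\sigma+m_1\omega_1+m_2\omega_2)$ with integers
$m_1,m_2\ge0$. In horizontal strips $K(k)=e^{\mp k/2}(1+O(e^{-\varepsilon|k|}))$
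as $\re k\to\pm\infty$, for some $\varepsilon>0$. The shift relation then
gives
\beq
|K(k)|\le Ce^{-|\re k|/2+C|\im k|},\qquad |\re k|\ge1.
\label{Kbound}
\eeq
Let $N=\sqrt{\omega_1\omega_2}\,S_2(g)$, which is $2\pi i$ times the residue
of $K$ at $i\sigma$. For the moment let $p_1,\ldots,p_n$ be arbitrary real
numbers, and define
\beq
Z_j(z)=\frac1{j!}\int\prod_{s=1}^j\left[\frac{dk_s}N\,e^{ik_sz}
\prod_{l=1}^nK(k_s-p_l)\right]\prod_{s<s'}\Delta(k_s-k_{s'}).
\label{Z}
\eeq
The last product is a product of two Vandermonde determinants, so
$Z_j={\sf D}_jZ_1$. Over real $k_s$ the integral converges for
$|y|<\frac n2-j+1$. By (\ref{Kbound}) there is an $x_0$, independent of the
$p_l$, such that for $x>x_0$ the contours can be bent into loops with vertical
sides around the upper poles. For $x<-x_0$ they are bent downwards. This
defines all the $Z_j$ in the half-planes $|x|>x_0$, where they solve
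(\ref{hir}).

We quote two results, valid for positive periods and $0<g<\Omega$. The first
is the Fourier transform of $K$ (see \cite{BDKK2}),
\[
\Lambda(z)\equiv\int\frac{dk}N\,e^{ikz}K(k)
=\prod_\pm S_2\Big(\frac{\pi g}{\omega_1\omega_2}\pm iz\,\Big|\,
\frac{2\pi}{\omega_1},\frac{2\pi}{\omega_2}\Big)^{-1}.
\]
By (\ref{F}), (\ref{S2}) and (\ref{periods}), in both our cases this is
\beq
\log\Lambda(z)=\int_0^\infty\frac{dt}t\left[
\frac{4\sinh(t/2)F(t)}{\Delta(t)}\cos zt-\frac{2\sigma}{\pi t}\right].
\label{Lam}
\eeq
The second is Theorem~2 of \cite{BDKK1}, in the form given in sect.~3 of that
paper: for $n=2j$ and $|y|<2\pi g/(\omega_1\omega_2)=1$,
\[
Z_j(z)=e^{iz\sum p_l}Z_j(-z).
\]
We need the following extension of it to $n\ge2j$ and $x>x_0$:
\beq
Z_{n-j}(z)=e^{iz\sum p_l}\,\Lambda_{n-2j}(z)\,Z_j(-z),\qquad
\Lambda_d(z)=\prod_{m\in\cM_d}\Lambda(z+im).
\label{dual}
\eeq
The case $n-2j=1$ was obtained in \cite{BDKK2} by sending one momentum to
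infinity. With loop contours this step can be repeated beyond the domain of
convergence of the real integrals.

Let $j'=n-j$ and $d=j'-j-1\ge0$. Assume (\ref{dual}) for the $n+1$ momenta
$p_1,\ldots,p_n,T$:
\[
Z_{j'}(z)=e^{iz(T+\sum p_l)}\Lambda_d(z)Z_{j+1}(-z).
\]
For large $T$ each loop splits into a fixed loop and a loop around $\re k=T$.
By (\ref{Kbound}), the part of any $Z_m(z)$ with $s$ variables on the second
loop is at most of order $\exp T[-sy-\frac{sn}2-\frac{m-s}2+s(m-s)]$. Choose
$y=\frac d2+1$. The $s$-th term on the left is then $O(e^{-(j'/2+s^2)T})$. The
$s$-th term on the right, with its prefactor, is $O(e^{-(j'/2+(s-1)^2)T})$.
Multiply by $e^{j'T/2}$ and let $T\to\infty$. Only $s=0$ survives on the left
and $s=1$ on the right, and dominated convergence gives, for $n$ momenta,
\[
Z_{j'}\big(z-\tfrac i2\big)=e^{i(z-i/2)\sum p_l}\,\Lambda_d(z)\,
\Lambda\big(z-\tfrac{i(d+1)}2\big)\,Z_j\big(-z+\tfrac i2\big).
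\]
By analyticity this holds in the whole half-plane. It is (\ref{dual}) with
$n-2j=d+1$, which completes the induction.

Return to momenta obeying (\ref{sym}). The $Z_j$ are then even, and real on
the real axis. Eq.~(\ref{dual}) closes (\ref{hir}) on the functions with
$j\le n/2$:
\beq
|Z_\jb(x+i)|^2-|Z_\jb(x+ia)|^2=\Theta_j(x)\,Z_{\overline{j-1}}(x)\,Z_{\overline{j+1}}(x).
\label{closed}
\eeq
Here $\Theta_j=\Lambda_2$ if $2\jb=n$, $\Theta_j=\Lambda_1$ if $2\jb=n-1$, and
$\Theta_j=1$ otherwise. For $j<n/2$ the function $Z_j$ is analytic in the
closed strip. By the asymptotics of $K$, $Z_1$ continues slightly beyond
$|y|=n/2$, with simple poles at $\pm in/2$. In the strip these poles affect
only two corner entries of ${\sf D}_{n/2}Z_1$, one at $z=i$ and the other at
$z=-i$. So $Z_{n/2}$ is analytic there apart from at most simple poles at
$\pm i$, and (\ref{closed}) holds for all $x\ne0$.

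To remove $\Theta_j$ we introduce
\beq
\log G_j(z)=\int_0^\infty\frac{dt}t\left[
\frac{2\sinh(\jb t)\,F(t)}{\Delta(t)\cosh(nt/2)}\cos zt
-\frac{2\jb\sigma}{\pi t}\right].
\label{G}
\eeq
The combination
$2\cosh t\sinh\jb t-\sinh(\overline{j-1})t-\sinh(\overline{j+1})t$ equals
$2\cosh\frac{nt}2\sinh t$ if $2\jb=n$. It equals $2\cosh\frac{nt}2\sinh\frac t2$
if $2\jb=n-1$, and it vanishes otherwise. Comparison with (\ref{Lam}) and
(\ref{fug}) gives
\beq
\cA_j\log|G|=\log\Theta_j,\qquad (\cB_j-\cA_j)\log|G|=\log\lambda_j .
\label{Geq}
\eeq
The behaviour of the integrand at large $t$ shows that $G_j$ has no zeros or
poles in the closed strip, except for simple poles at $\pm i$ when $2j=n$. The
functions
\beq
X_j(z)=Z_\jb(z)/G_j(z)
\label{X}
\eeq
are therefore even and analytic in the closed strip, and continuous in $\vp$
and $B$. By (\ref{closed}) and (\ref{Geq}) they solve (\ref{bil}) with exactly
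the fugacities of sect.~2.1.

For $x\to+\infty$ we raise the bottom of the loop in $Z_1$ past the poles
$k=p_l+i\sigma$. The next poles lie at least $\kappa_*$ higher. Using
$Z_j={\sf D}_jZ_1$ and $W_1=O(x^r)$, we find
\beq
Z_j(z)=e^{-j\sigma z}\left(W_j[c_X](z)+O(e^{-\kappa x})\right),\qquad
c_X(p)=K(p+i\sigma).
\label{Zlarge}
\eeq
In the same way $\Lambda(z)=e^{-\sigma z}(1+O(e^{-\kappa x}))$. By
(\ref{measure}) the amplitude $c_X$ is of the form (\ref{amp}), and (\ref{S2})
gives its phase,
\beq
\vartheta_X(p)=\int_0^\infty\frac{dt}t\,\sin pt\left[1-
\frac{\sinh(gt/2)\sinh\sigma t}{\sinh(\omega_1t/2)\sinh(\omega_2t/2)}\right].
\label{thX}
\eeq
Next extend (\ref{G}) to the whole $t$ axis and move the contour upwards. The
double pole at $t=0$ and the pole at $t=i\nu$ give
\beq
\log|G_j|=-\jb\sigma x+h_j,\qquad
h_j=-\frac{4F(i\nu)}\Sigma\,\xi_je^{-\nu x}\cos\nu y+O(e^{-2\nu x}).
\label{h}
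\eeq
Eq.~(\ref{Geq}) and the asymptotics of $\Lambda$ imply
\beq
\cA_jh=O(e^{-\kappa x}),\qquad \cB_jh=\log\lambda_j+O(e^{-\kappa x}).
\label{heq}
\eeq

It remains to show that at $\vp=0$ the $X_j$ have no zeros in the closed
strip. At $B=\frac12$ both BCs give $K(k)=1/(2\cosh\frac k2)$. In the
variables $1/(1+e^{-k_s})$, Eq.~(\ref{Z}) is then a Selberg integral, equal to
a positive multiple of
\[
\prod_{s=1}^j\Gamma\big(\tfrac n2-j+s+iz\big)\,\Gamma\big(\tfrac n2-j+s-iz\big).
\]
So $B=\frac12$ belongs to the set of $B\in(0,1)$ for which no $X_j$ vanishes.
This set is open, since (\ref{Zlarge}) and (\ref{Wbound}) exclude zeros at
large $|x|$, locally uniformly in $B$. It is also closed. At a limit point
Hurwitz's theorem excludes zeros inside the strip, so the $X_j$ are positive
on the real axis, and then (\ref{bil}) excludes zeros on the edges. The set is
therefore the whole interval.

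\section{Matching Condition and Scaling Function}

We place the solution of sect.~3.2 at the point $x_R$ fixed by
$\Sigma\alpha_0e^{-\nu x_R}=2\mb R$, so that its growth cancels that of the
last term in (\ref{HU}). By (\ref{alphas}),
\beq
L_R\equiv\nu x_R=\log\frac{2\pi n\,\Gamma(1/n)}
{\mb R\,B^BB'^{B'}\,\Gamma(B/n)\Gamma(B'/n)}.
\label{LR}
\eeq
The waves (\ref{Zlarge}) and (\ref{Vsmall}) should agree between $0$ and
$x_R$:
\beq
W_j[c_X](z)=W_j[c_V](x_R-z)\equiv W_j(z).
\label{match}
\eeq
Since $W_j={\sf D}_jW_1$, it is enough to arrange this for $j=1$. By
(\ref{sym}) we may replace $\vp$ by $-\vp$ on the right. The coefficients of
$e^{ip_kz}$ then agree if
\[
(-1)^{n-1}\exp i\Big(p_kx_R+\sum_{l\ne k}(\vartheta_X+\vartheta_V)(p_{kl})\Big)=1.
\]
As $e^{2\pi i\rho_k}=(-1)^{n-1}$, this holds when
\beq
2nQL_R\,\vP=2\pi\vrh-\sum_{\val>0}\val\,
(\vartheta_V+\vartheta_X)(2\pi Q\,\val\cdot\vP).
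\label{QC}
\eeq
For small $R$ the implicit function theorem gives a unique small solution,
analytic in $1/L_R$. It obeys (\ref{sym}) by uniqueness, and
$\vp=2\pi\vrh/x_R+O(x_R^{-2})$. We fix $\vp$ to be this solution.

Apply (\ref{Wbound}) to the first form of $W_j$ for $x\le x_R/2$, and to the
second for $x\ge x_R/2$. On $x_1\le x\le x_R-x_1$ the modulus $|W_j|$ is then
comparable to $\min(x,x_R-x)^{N_j}$. We enlarge $x_1$, independently of $R$,
until the remainders in (\ref{Vsmall}) and (\ref{Zlarge}) are below $|W_j|/2$
on this interval. Outside it, the absence of zeros at $\vp=0$ persists for
small $R$, by continuity and (\ref{Vlarge}). Hence
\[
U^X_j=\log|X_j(z)|,\qquad U^V_j=\log|V_j(z-x_R)|,\qquad U_j^W=\log|W_j(z)|
\]
are harmonic for $|x|\le x_R-x_1$, for $x\ge x_1$, and on the common interval,
respectively. On that interval
\[
\varepsilon^X\equiv U^X+h-U^W=O(e^{-\kappa x}),\qquad
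\varepsilon^V\equiv U^V-U^W=O(e^{-\kappa(x_R-x)}).
\]

Let $\varrho_V(x)$ rise smoothly from $0$ to $1$ on $[x_1+1,x_1+2]$, and put
$\varrho_X(x)=\varrho_V(x_R-x)$. On the common interval define
\beq
U=U^W-h+\varrho_X\varepsilon^X+\varrho_V\varepsilon^V .
\label{glue}
\eeq
This is a cut-off version of the familiar sum of two kinks minus their
plateau (see \cite{Bajnok}), with $U^W$ in place of the plateau. It equals
$U^X$ near the left end and $U^V-h$ near the right end. We continue it by
these expressions to all $x\ge0$, and evenly to $x<0$. Let $\tH$ be the
corresponding function (\ref{HU}). By (\ref{Vlarge}) and (\ref{h}) it is
bounded, and as $x\to+\infty$
\beq
\tH_j={\cal C}\,\xi_je^{-\nu x}\cos\nu y+o(e^{-\nu x}),\qquad
{\cal C}=\alpha_1e^{\nu x_R}+\frac{4F(i\nu)+2\mb R}\Sigma .
\label{tail}
\eeq

We check (\ref{approx}) with $\eta=O(e^{-\kappa x_R})$. The Laplacian of $\tH$
is non-zero only where a cut-off varies. There the function being cut off is
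harmonic and $O(e^{-\kappa x_R})$, so its gradient is
$O(e^{-\kappa x_R}/(1-|y|))$. This gives the first inequality.

The residual in the second inequality vanishes for $|x|\le x_1+1$. It is
$O(e^{-\kappa x_R})$ on $[x_1+1,x_1+2]$, where $U-U^X$ is of that size. For
$x\ge x_R-x_1-2$ it is $O(e^{-\kappa x})$, by (\ref{heq}). In between we have
$U=U^X+U^V-U^W$, and with ${\cal L}(u)=\log(1+e^u)$ the residual is
\[
{\cal L}(u_0+u_1)+{\cal L}(u_0+u_2)-{\cal L}(u_0)-{\cal L}(u_0+u_1+u_2).
\]
Here $u_0=\cB_jU^W$ and
\[
u_1=\log\lambda_j+\cB_j(U^X-U^W)=O(e^{-\kappa x}),\qquad
u_2=\cB_j\varepsilon^V=O(e^{-\kappa(x_R-x)}).
\]
Since $|{\cal L}''|\le\frac14$, the residual is at most
$|u_1u_2|/4=O(e^{-\kappa x_R})$.

Finally, $2N_j-N_{j-1}-N_{j+1}=2$ gives $e^{\cA_jU}=O(x_R^2)$ on the common
interval, and for the other $x\ge0$ this quantity is bounded. So $M=O(x_R^2)$.
By (\ref{stab}), for small $R$ the TBA has a unique solution, and
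$H-\tH=O(x_R^2e^{-\kappa x_R})$.

It follows that $L_j-\cA_j\tH=O(x_R^2e^{-\kappa x_R})$. For $|x|\ge x_R$,
Eq.~(\ref{harm}) improves this to
$O(x_R^2e^{-\kappa x_R}\tY_j+e^{-\kappa|x|})$, where
$\tY_j\le C\exp(-\Sigma\alpha_0\xi_je^{\nu(|x|-x_R)})$. The product
$Re^{\nu x_R}$ is constant and $\kappa>\nu$. We may therefore replace $L_j$ by
$\cA_j\tH$ in (\ref{ceff}), with an error $O(x_R^2e^{-\kappa x_R})$.

To evaluate the resulting integral put
\[
{\cal N}(x)=\sum_j\xi_j\int_0^1\tH_j(x,y)\sin\nu(1-y)\,dy .
\]
Two integrations by parts in $y$ give, in the sense of distributions,
\[
(\nu^2-\partial_x^2)\,{\cal N}=\sum_j\xi_j\left[\frac\nu2\cA_j\tH
-\int_0^1\nabla^2\tH_j\,\sin\nu(1-y)\,dy\right].
\]
Since ${\cal N}$ is bounded, it is the convolution of the right-hand side with
$e^{-\nu|x|}/2\nu$. On the other hand, (\ref{tail}) and $\sum_j\xi_j^2=n/2$
give $e^{\nu x}{\cal N}\to\frac n4{\cal C}\sin\nu$ as $x\to+\infty$. Comparing
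the two expressions and using the evenness of $\tH$, we find
\[
\sum_j\xi_j\int\cosh(\nu x)\,\cA_j\tH\,dx
=n\,{\cal C}\sin\nu+O(e^{(\nu-\kappa)x_R}).
\]
Thus $c_{\rm eff}=\frac{12}\pi\mb R\,{\cal C}\sin\nu+O(x_R^2e^{-\kappa x_R})$.
We insert (\ref{tail}) and (\ref{alphas}), and note that $e^{-\kappa x_R}$ is
proportional to $R^{\kappa/\nu}$, with $\kappa$ as close to $\kappa_*$ as we
wish. This proves the main result.

\medskip
{\it Let $n\ge2$ and $b>0$, and impose the $(+)$ or the $(f)$ BC on each edge.
For all sufficiently small $R$ the equations (\ref{tba}) have a unique
solution. For every $\beta<n\min(1+b^2,1+b^{-2})$,}
\beq
c_{\rm eff}(R)=r-48\vP^2+\frac{48\sin\nu}{\pi\Sigma}F(i\nu)\,\mb R
+\frac{24\sin\nu}{\pi\Sigma}(\mb R)^2+O\big((\mb R)^\beta\big).
\label{main}
\eeq
{\it Here $\vP$ is the small solution of (\ref{QC}), with $L_R$,
$\vartheta_V$, $\vartheta_X$ and $F$ given by (\ref{LR}), (\ref{thV}),
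(\ref{thX}) and (\ref{F}). For $(ff)$ and $(f+)$ one exchanges $B$ and $B'$.
In particular, the expansion in $1/L_R$ has a non-zero radius of convergence.}
\medskip

The same argument covers $\lambda_j=1$, for which (\ref{tba}) and (\ref{ceff})
describe the theory on a circle of circumference $2R$. One replaces $X_j(z)$
by $V_j(-z-x_R)$, puts $h=0$, and uses (\ref{glue}) on the interval of length
$2x_R$ between the two kinks. Then (\ref{main}) holds with $F=0$ and with
remainder $O((\mb R)^{2\beta})$, and (\ref{QC}) becomes
\beq
4nQL_R\,\vP=2\pi\vrh-2\sum_{\val>0}\val\,\vartheta_V(2\pi Q\,\val\cdot\vP).
\label{QCper}
\eeq

\section{Comparison with the Reflection Amplitudes}

Let $\mu$ be the bulk coupling in the action, and put
$\gamma(x)=\Gamma(x)/\Gamma(1-x)$ and $Q_-=1/b-b$. The boundary Liouville
reflection amplitude of \cite{FZZ} is
\[
S_B(P|s_1,s_2)=-\left(\pi\mu\gamma(b^2)b^{2-2b^2}\right)^{-iP/b}e^{i\delta_B(P)}.
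\]
According to Eqs.~(33) and (34) of \cite{BRZ}, its phase is
\beq
\delta_B(P)=2Q_-P\log b+\vartheta_V(2\pi QP)
+\int_0^\infty\frac{d\tau}\tau\,\sin(4P\tau)\,\Psi(\tau),
\label{deltaB}
\eeq
\[
\Psi(\tau)=2\,\frac{\cos2s_1\tau\cos2s_2\tau-\cosh b\tau\cosh(\tau/b)\cosh Q_-\tau}
{\sinh2b\tau\,\sinh(2\tau/b)}.
\]
The condition proposed in \cite{AKR} has $s=ib/2$ for $(+)$ and $s=i/(2b)$ for
$(f)$, and reads
\beq
2nQL\,\vP=2\pi\vrh-\sum_{\val>0}\val\,\delta_B(\val\cdot\vP),\qquad
L=-\log\frac R\pi-\frac{\log\big(\pi\mu\gamma(b^2)b^{2-2b^2}\big)}{2(1+b^2)}.
\label{AKR}
\eeq

We verify below that the integral in (\ref{deltaB}) equals
$\vartheta_X(2\pi QP)$. Since $\sum_{\val>0}\val(\val\cdot\vP)=n\vP$, the
linear term of (\ref{deltaB}) cancels the power of $b$ in $L$. Hence
(\ref{AKR}) coincides with (\ref{QC}) if and only if
\beq
\pi\mu\gamma(b^2)=\left[\frac{\mb\,B^BB'^{B'}\,\Gamma(B/n)\Gamma(B'/n)}
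{2n\,\Gamma(1/n)}\right]^{2(1+b^2)} .
\label{mmu}
\eeq
Because $\gamma(1+b^2)=-b^4\gamma(b^2)$, this is the known mass--coupling
relation \cite{FatMass}, which was an input in \cite{AKR}.

Comparing (\ref{main}) with (\ref{intro}) gives the vacuum energies
\beq
{\cal E}=\frac{\mb^2\sin\nu}{4\sin\nu B\sin\nu B'},\qquad
f_1+f_2=\frac{2\mb\sin\nu}{\Sigma}\,F(i\nu).
\label{vac}
\eeq
The first is the bulk energy of \cite{DDV}. In the periodic case, (\ref{QCper})
with (\ref{mmu}) is the condition of \cite{ZZ,AFKRY} for the momentum $2\vP$.

\subsection{Equal boundary conditions}

For $(++)$ the parameters of sect.~3.3 are
$(\omega_1,\omega_2,g,2\sigma)=\pi Q\,(2/b,\,b,\,Q,\,1/b)$. With
$\tau=\pi Qt/2$ we have $pt=4P\tau$, and the bracket in (\ref{thX}) becomes
\[
1-\frac{\sinh Q\tau}{2\cosh(\tau/b)\sinh b\tau}
=-\frac{\sinh Q_-\tau}{2\cosh(\tau/b)\sinh b\tau}.
\]
This is $\Psi(\tau)$ at $s_1=s_2=ib/2$, by the identity
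$\cosh b\tau=\cosh(\tau/b)\cosh Q_-\tau-\sinh(\tau/b)\sinh Q_-\tau$.
Eqs.~(\ref{F}) and (\ref{vac}) give the energy of one edge,
\beq
f^{(+)}=\frac{\mb\cos(\nu/2)}{4\sin(\nu B/2)\cos(\nu B'/2)} .
\label{fplus}
\eeq
Since $\sum_jm_j=2\mb\cot(\nu/2)$, this is the conjecture stated as Eq.~(43)
of \cite{FO}.\footnote{The vacuum terms displayed in sect.~5 of the arXiv
version of \cite{AKR} differ from (\ref{main}). The bulk term there is
normalized for a circle of circumference $R$. The boundary term lacks a factor
$1/\pi$ and has a sine in place of the cosine in the denominator of
(\ref{fplus}).} The $(ff)$ case and the energy $f^{(f)}$ follow by $b\to1/b$.

\subsection{Mixed boundary conditions}

For $(+f)$ and $(f+)$ the parameters are $\pi Q\,(1/b,\,b,\,Q/2,\,Q/2)$, and
the bracket in (\ref{thX}) becomes
\[
1-\frac{\sinh^2(Q\tau/2)}{\sinh b\tau\sinh(\tau/b)}
=-\frac{\sinh^2(Q_-\tau/2)}{\sinh b\tau\sinh(\tau/b)}.
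\]
This is $\Psi(\tau)$ at $s_1=ib/2$ and $s_2=i/(2b)$. By (\ref{F}), $F^{(+f)}$
is the mean of $F^{(++)}$ and $F^{(ff)}$. The boundary energy in (\ref{vac})
is therefore $f^{(+)}+f^{(f)}$, and (\ref{intro}) is established in all four
cases.

\section{Concluding Remarks}

We have shown that the agreement observed numerically in \cite{AKR} is exact.
It holds at every rank and to every order in $1/\log R$, and it extends to the
terms of order $R$ and $R^2$. The derivation also explains the structure of
the boundary reflection amplitude. Its gamma functions come from the
reflection at the mass term, and its double sine functions from the reflection
at the fugacity.

The result concerns the TBA equations built from the $S$-matrices of
\cite{AFZ,CDRS,DG}. We have not addressed the derivation of these equations
from the action. For $b\le1$ the limiting exponent $n(1+b^2)$ is the dimension
of the product of the $n$ boundary couplings, and for $n=2$ it is the order of
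the first correction anticipated in \cite{BRZ}. We have not proved that it is
optimal.

The estimate of sect.~2.2 uses only the positivity of the incidence matrix and
of its Perron--Frobenius vector, so it should be useful for the $D$ and $E$
series too. The main missing ingredient there is the analogue of (\ref{X}).
The same is true for the BCs with negative signs \cite{DG} and for the general
boundary parameters of the sinh-Gordon model.

\end{document}
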